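\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[allcolors=blue,colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The exact range of the generalized Harnack inequality]{The exact range of the generalized Harnack inequality for nonhomogeneous elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


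\begin{abstract}
We consider uniformly elliptic equations $F(D^2u,Du,x)=0$ whose drift term is bounded by $\phi(|Du|)$, and find all continuous nondecreasing $\phi$ for which Julin's generalized Harnack inequality holds. In the plane it holds for every $\phi$, with a constant independent of $\phi$. In dimension $n\geq 3$ it holds if and only if the upper growth index of $\phi(t)+t$ is less than a critical exponent $q_*\in(1,2]$, which depends only on $n$ and the ellipticity ratio. For the Laplacian $q_*=\frac{n-1}{n-2}$. In general $q_*$ is determined by the potentials of thin tubes around curves, and we show that straight tubes give the right value only for the Laplacian.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Krylov and Safonov \cite{KS}, a nonnegative solution of a uniformly elliptic equation $\Tr(A(x)D^2u)=0$ in $B_{2R}(x_0)\subset\R^n$ has comparable maximum and minimum on $B_R(x_0)$, however rough the coefficients are. The same is true for fully nonlinear operators \cite{CC}. We ask what remains of this result for the equation
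\begin{equation}\label{pde}
F(D^2u,Du,x)=0,
\end{equation}
where $F$ is uniformly elliptic with constants $0<\lambda\leq\Lambda$ and $|F(0,p,x)|\leq\phi(|p|)$. Throughout the paper $\phi:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing. We use \eqref{pde} only through the two viscosity inequalities
\begin{equation}\label{model}
\Mm(D^2u)\leq\phi(|Du|),\qquad \Mp(D^2u)\geq-\phi(|Du|),
\end{equation}
where $\mathcal M^\pm$ are the Pucci operators. A continuous function which satisfies both is called a \emph{solution with drift $\phi$}.

For drifts of at most quadratic growth there are Harnack and H\"older estimates whose constants depend on $\sup u$, see for instance \cite{Tr}, \cite{ARV}, \cite{Si}. Julin \cite{J} found an inequality in which the constant does not depend on the solution. For a nonnegative solution in $B_{2R}(x_0)$ it reads
\begin{equation}\label{harnack}
\int_m^M\frac{dt}{R^2\phi(t/R)+t}\leq C,\qquad m=\inf_{B_R(x_0)}u,\quad M=\sup_{B_R(x_0)}u .
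\end{equation}
It quantifies the strong minimum principle under the Osgood condition, and it is the classical Harnack inequality when $\phi(t)=t$. Given $n,\lambda,\Lambda$, we call $\phi$ \emph{admissible} if there is $C$ such that \eqref{harnack} holds for all $R\leq1$ and all nonnegative solutions with drift $\phi$.

The main theorem of \cite{J} states that $\phi(t)=\eta(t)t$ is admissible if $\eta\geq1$ is locally Lipschitz, nonincreasing on $(0,1)$, nondecreasing on $[1,\infty)$, and
\begin{equation}\label{julin}
\lim_{t\to\infty}\frac{t\eta'(t)}{\eta(t)}\log\eta(t)=0,\qquad \eta(st)\leq\Lambda_0\eta(s)\eta(t)\quad\text{for all }s,t>0.
\end{equation}
These conditions exclude every superlinear power. They are also assumed in the later work on boundary estimates \cite{AvJ} and on parabolic equations \cite{A}, \cite{AJ}. It was suggested in \cite{J} that every increasing continuous $\phi$ might be admissible. Arya and Julin \cite[Theorem 1.1]{AJ} disproved this for $n\geq3$: for each $q>1$ there are ellipticity constants for which $t^q$ is not admissible. Their example concentrates on a straight line, and its ellipticity ratio tends to infinity as $q\to1$. This leaves open the planar case, and the question of which drifts are admissible for given ellipticity constants.

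We answer both questions. The relevant property of $\phi$ is the following growth condition:
\begin{itemize}
\item[(G$_q$)] There is a constant $K$ such that
\[
\phi(st)+st\leq Ks^q\big(\phi(t)+t\big)\qquad\text{for all } s\geq1,\ t>0.
\]
\end{itemize}
The infimum of the exponents $q$ for which (G$_q$) holds is the upper Matuszewska index of $\phi(t)+t$, taken over the whole half-line; compare \cite[Chapter 2]{BGT}. Our main result is the following.

\begin{theorem}\label{main}
Let $\phi:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing.
\begin{itemize}
\item[(a)] If $n\leq2$, then $\phi$ is admissible. In fact \eqref{harnack} holds for all $R>0$ with $C=C(\lambda,\Lambda)$.
\item[(b)] If $n\geq3$, there is an exponent $q_*\in(1,2]$, depending only on $n$ and $\Lambda/\lambda$, such that $\phi$ is admissible if and only if it satisfies {\rm (G$_q$)} for some $q<q_*$. In that case \eqref{harnack} holds with $C=C(n,\lambda,\Lambda,q,K)$.
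\end{itemize}
\end{theorem}

The exponent $q_*$ is defined in \eqref{beta} by an extremal problem for the equation without drift. The next theorem locates it.

\begin{theorem}\label{value}
Let $n\geq3$. If $\lambda=\Lambda$, then $q_*=\frac{n-1}{n-2}$. If $\lambda<\Lambda$, then
\begin{equation}\label{bounds}
1+\frac{\lambda}{(n-1)\Lambda-\lambda}\ \leq\ q_*\ <\ 1+\frac{\lambda}{(n-2)\Lambda}.
\end{equation}
\end{theorem}

The right-hand side of \eqref{bounds} is the threshold produced by concentration on a straight line. The strict inequality is proved by means of curves which oscillate at all scales. We do not have a closed formula for $q_*$ when $\lambda<\Lambda$. The value $\frac{n-1}{n-2}$ is the least $q$ for which a segment has zero $C_{1,q'}$-capacity, $q'=q/(q-1)$, and sets of zero capacity are known to be removable for positive solutions of $\Delta u=|Du|^q$, see \cite[Appendix]{NV}.

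Julin's assumptions give $\eta(st)\leq C_\eps s^\eps\eta(t)$ for $s\geq1$ and every $\eps>0$, by \eqref{julin} and \cite[Proposition 2.3]{J}. Hence they imply (G$_q$) for every $q>1$, and Theorem \ref{main} contains the main theorem of \cite{J}. It also covers, for example, $\phi(t)=t^a+t^q$ with $0\leq a\leq q<q_*$. Since $q_*\to1$ as $\Lambda/\lambda\to\infty$, a drift is admissible in a dimension $n\geq3$ for all ellipticity constants exactly when it satisfies (G$_q$) for every $q>1$. For pure powers we get the following alternative.

\begin{corollary}\label{powers}
Let $n\geq3$ and $q\geq1$. Consider nonnegative solutions in $B_2$ with drift $t^q$, and write $m=\inf_{B_1}u$, $M=\sup_{B_1}u$. If $q<q_*$, there is $C=C(n,\lambda,\Lambda,q)$ such that $M\leq Cm$ whenever $m<1/C$. If $q\geq q_*$, then $m$ can be arbitrarily small while $M$ is arbitrarily large.
\end{corollary}

Section 2 collects the classical tools and defines $q_*$. Section 3 treats the plane. There we adapt Serrin's barrier proof of the planar Harnack inequality (\cite{Se}, \cite[Theorem 3.10]{GT}; see \cite{PS} for quasilinear equations). In Section 4 we prove \eqref{harnack} below the critical exponent. We do not estimate the measure of level sets as in \cite{J}. Instead we use that a solution which is large at a point is large along a curve. By induction on scales it is then large on a tube around the curve, and for $q<q_*$ the tube is thick enough to lift the solution at the next scale. Section 5 shows that the growth condition is necessary, including the case where the index equals $q_*$. The strict inequality in \eqref{bounds} is proved in the Appendix.

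\section{Preliminaries}

For a symmetric matrix $X$ with eigenvalues $e_i$ we write, as in \cite{CC},
\[
\Mm(X)=\lambda\sum_{e_i>0}e_i+\Lambda\sum_{e_i<0}e_i,\qquad \Mp(X)=-\Mm(-X).
\]
The operators in \cite{J} are $\mathcal P^\pm=-\mathcal M^\mp$. Recall that $\Mm(X)$ is the minimum of $\Tr(AX)$ over $\lambda I\leq A\leq\Lambda I$, and that $\Mm(X)+\Mm(Y)\leq\Mm(X+Y)\leq\Mm(X)+\Mp(Y)$. We put $\kappa=\Lambda/\lambda$. A constant is \emph{universal} if it depends only on $n,\lambda,\Lambda$.

\begin{definition}
A continuous function $u$ is a \emph{supersolution with drift $\phi$} if $\Mm(D^2\vphi(x))\leq\phi(|D\vphi(x)|)$ whenever $\vphi\in C^2$ and $u-\vphi$ has a local minimum at $x$. It is a \emph{subsolution} if $-u$ is a supersolution, and a \emph{solution} if it is both. A supersolution with drift $0$ is called \emph{superharmonic}.
\end{definition}

We use the following known results.
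\begin{itemize}
\item[(K1)] \cite[Theorem 4.8]{CC}. There are universal $p_0,C>0$ such that for $0\leq w\in C(B_2)$ and every constant $f\geq0$,
\begin{align*}
\Mm(D^2w)\leq f\quad&\Longrightarrow\quad \|w\|_{L^{p_0}(B_1)}\leq C\big(\inf\nolimits_{B_1}w+f\big),\\
\Mp(D^2w)\geq -f\quad&\Longrightarrow\quad w(0)\leq C\big(\|w\|_{L^{p_0}(B_1)}+f\big).
\end{align*}
\item[(K2)] Let $\Omega$ be a domain, $B\subset\Omega$ a ball and $E\subset\Omega$ compact. There is $c>0$ such that $\min_Ew\geq c\inf_Bw$ for every nonnegative superharmonic $w$ in $\Omega$. The constant is invariant under similarities. This follows from (K1) along a chain of balls.
\item[(K3)] \cite[Theorems 4.3 and 6.6]{CC}. A nonnegative viscosity solution of $\Mm(D^2v)=0$ in $B_\rho(x)$ is of class $C^2$, and $|Dv(x)|\leq Cv(x)/\rho$ with $C$ universal.
\item[(K4)] \cite[Theorem 1.1]{CKLS}. Let $\Omega$ be a bounded domain with a uniform exterior ball condition, let $b\in C(\overline\Omega)$, and let $g$ be Lipschitz with $g(0)=0$. Then $\Mm(D^2u)=b(x)g(|Du|)$ has a viscosity solution $u\in C(\overline\Omega)$ with any prescribed continuous boundary values.
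\end{itemize}

\begin{remark}\label{scaling}
If $u$ is a solution with drift $\phi$, then $u(y+rx)/H$ is a solution with drift $t\mapsto(r^2/H)\phi(Ht/r)$. Taking $r=H=R$ we see that \eqref{harnack} is equivalent to the estimate
\begin{equation}\label{unit}
\int_m^M\frac{dt}{R\phi(t)+t}\leq C,\qquad m=\inf_{B_1}u,\quad M=\sup_{B_1}u,
\end{equation}
for nonnegative solutions in $B_2$ with drift $R\phi$.
\end{remark}

We now define the critical exponent. For a path $\Gamma$ let $\Gamma_r=\{x:\dist(x,\Gamma)<r\}$.

\begin{definition}\label{defh}
For $0<r\leq1$ let $h(r)$ be the infimum of $\inf_{B_1}w$, taken over all paths $\Gamma\subset\overline B_1$ from $0$ to $\partial B_1$ and all nonnegative superharmonic functions $w$ in $B_2$ with $w\geq1$ on $\Gamma_r$. We set
\begin{equation}\label{beta}
\beta=\inf_{0<r\leq1/2}\frac{\log h(r)}{\log r},\qquad q_*=1+\frac1{1+\beta}.
\end{equation}
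\end{definition}

The function $h$ is nondecreasing, depends only on $n$ and $\kappa$, and satisfies $0<h\leq1$ by (K2). Thus $0\leq\beta<\infty$ and $1<q_*\leq2$. Note that $\beta=(2-q_*)/(q_*-1)$.

\begin{proposition}\label{tube}
The function $h$ has the following properties.
\begin{itemize}
\item[(i)] Let $r\leq\rho$ and let $\Gamma$ be a path through $y$ which is not contained in $B_\rho(y)$. If $w\geq0$ is superharmonic in $B_{2\rho}(y)$ and $w\geq T$ on $\Gamma_r\cap B_{2\rho}(y)$, then $w\geq Th(r/\rho)$ on $\overline B_\rho(y)$.
\item[(ii)] $h(r)\leq r^\beta$ for $r\leq1/2$, and $\limsup_{r\to0}r^{-\theta}h(r)=\infty$ for every $\theta>\beta$.
\item[(iii)] If $n\geq3$, then $h(r)\to0$ as $r\to0$, and $(n-2)\kappa-1\leq\beta\leq(n-1)\kappa-2$.
\end{itemize}
\end{proposition}

\begin{proof}
For (i), rescale a subpath of $\Gamma$ which runs from $y$ to its first point on $\partial B_\rho(y)$.

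The first claim in (ii) is immediate from \eqref{beta}. A path from $0$ to $\partial B_1$ lies in no open ball of radius $s\leq1/2$. So if $w\geq1$ on $\Gamma_{rs}$, then (i) gives $w\geq h(r)$ on $\Gamma_s$, and it follows that $h(rs)\geq h(r)h(s)$. If $\theta>\beta$, there is $s\leq1/2$ with $h(s)>s^\theta$, and then $s^{-k\theta}h(s^k)\geq(s^{-\theta}h(s))^k\to\infty$.

For (iii), write $x=(x_1,x')$, let $\Gamma$ be a segment of the $x_1$-axis and let $\alpha=(n-2)\kappa-1$. If $\alpha>0$, then $\Mm(D^2|x'|^{-\alpha})=0$ off the axis, and the function $\min\{1,(r/|x'|)^\alpha\}$ shows that $h(r)\leq r^\alpha$. Hence $\beta\geq\alpha$ by (ii). If $\alpha=0$, then $n=3$ and $\kappa=1$, and the function $\min\{1,\log(2/|x'|)/\log(2/r)\}$ shows that $h(r)\to0$.

For the upper bound let $a=(n-1)\kappa-1\geq1$, so that $\Mm(D^2|x|^{-a})=0$ for $x\neq0$. Let $r$ be small and let $\Gamma,w$ be as in Definition \ref{defh}. Choose $y_j\in\Gamma$ with $|y_j|=jr$ for the integers $0\leq j\leq1/(4r)$, and put
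\[
v(x)=\sum_j\big(|x-y_j|^{-a}-(3/2)^{-a}\big).
\]
Then $\Mm(D^2v)\geq0$ away from the poles, $v\leq0$ on $\partial B_{7/4}$, and $v\geq c/r$ in $B_1$. Outside the balls $B_r(y_j)$ we have $|x-y_j|\geq\max\{r,||x|-jr|\}$, and therefore $v\leq Cr^{-a}\log(1/r)$. Since $w\geq1$ on these balls, comparison in the rest of $B_{7/4}$ gives $h(r)\geq cr^{a-1}/\log(1/r)$. As $h(r)\leq r^\beta$, we get $\beta\leq a-1$.
\end{proof}

Part (iii) proves Theorem \ref{value}, except for the strictness in \eqref{bounds}.

\section{The two-dimensional case}

In this section $\psi:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with $\psi(t)\geq t$. We write
\[
I(a,b)=\int_a^b\frac{dt}{\psi(t)}\quad\text{if }0\leq a<b,\qquad I(a,b)=0\quad\text{if }a\geq b .
\]
Then $I(a,c)\leq I(a,b)+I(b,c)$, and $I(t/A,t)\leq\log A$ for $A\geq1$. The two lemmas below hold in every dimension, and their constants do not depend on $\psi$.

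\begin{lemma}\label{barrier}
Let $D$ be a bounded open set, $A\geq1$, and let $f\in C^2(\overline D)$ satisfy $0\leq f\leq A$, $A^{-1}\leq|Df|\leq A$ and $|D^2f|\leq A$. Let $u\in C(\overline D)$ be a nonnegative supersolution in $D$ with drift $\psi$, and assume that $u\geq T$ on $\partial D\cap\{f>0\}$. Then
\[
I(u(x),T)\leq C(n,\lambda,\Lambda,A)\qquad\text{whenever }x\in\overline D,\ f(x)\geq A^{-1}.
\]
\end{lemma}

\begin{proof}
Fix $N$ with $\lambda NA^{-3}>n\Lambda+1$. We may assume that $I(0,T)>NA$. Then the equation $I(p(s),T)=N(A-s)$ defines an increasing $C^1$ function $p:[0,A]\to(0,T]$ with $p'=N\psi(p)$. Put
\[
\vphi(x)=\frac1A\int_0^{f(x)}p(s)\,ds .
\]
With $p=p(f(x))$ we have $|D\vphi|\leq p$ and
\[
\Mm(D^2\vphi)=A^{-1}\Mm\big(p'\,Df\otimes Df+p\,D^2f\big)\geq\lambda NA^{-3}\psi(p)-n\Lambda p>\psi(p)\geq\psi(|D\vphi|).
\]
Hence $u-\vphi$ has no local minimum in $D$. Since $\vphi\leq T$, and $\vphi=0$ where $f=0$, we have $\vphi\leq u$ on $\partial D$ and thus in $\overline D$. If $f(x)\geq A^{-1}$, then $u(x)\geq A^{-2}p(0)$, so $I(u(x),T)\leq2\log A+NA$.
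\end{proof}

Without the Osgood condition a subsolution may have a strict interior maximum. The next lemma replaces the maximum principle.

\begin{lemma}\label{path}
There is a universal $C_0$ with the following property. Let $u$ be a subsolution with drift $\psi$ in a neighborhood of $\overline B_\rho(y)$, where $\rho\leq3$. If $u(y)\geq2T$ and $I(0,T)>C_0$, then there is a path in $\overline B_\rho(y)$ from $y$ to $\partial B_\rho(y)$ on which $u\geq T$.
\end{lemma}

\begin{proof}
Let $D$ be the component of $\{u>T\}\cap\overline B_\rho(y)$ which contains $y$. It is relatively open and path connected. Suppose that it does not meet $\partial B_\rho(y)$. Then $D$ is open and $u=T$ on $\partial D$. The function $\max_{\overline D}u-u$ is a nonnegative supersolution in $D$, it is at least $T$ on $\partial D$, and it vanishes somewhere. Lemma \ref{barrier} with $f(x)=x_1-y_1+4$ and $A=7$ bounds $I(0,T)$ by a universal constant, which we take as $C_0$.
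\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (a)]
Let $\psi(t)=R\phi(t)+t$. By Remark \ref{scaling} we have to bound $I(m,M)$ for a nonnegative solution $u$ in $B_2$ with drift $\psi$. We may assume that $I(0,M/2)>C_0$. Choose $y\in\overline B_1$ with $u(y)=M$. By Lemma \ref{path} there is a path $\Gamma\subset\overline B_{1/4}(y)$ from $y$ to $\partial B_{1/4}(y)$ on which $u\geq M/2$.

Let $\rho=1/32$ and $m(z)=\min_{\overline B_\rho(z)}u$. We claim that
\begin{equation}\label{disc}
I(m(z_0),M/2)\leq C\qquad\text{for some }z_0\in B_{7/4}.
\end{equation}
For $n=1$ this is clear, since $\Gamma$ contains an interval of length $1/4$. For $n=2$ use the coordinates $\xi=4(x-y)$, rotated so that $\Gamma$ joins $(0,0)$ to $(1,0)$ within $\{|\xi|\leq1\}$. Put
\[
f=3-\xi_2-24(\xi_1-\tfrac12)^2,\qquad \Omega=\{f>0,\ \xi_2>-2\}.
\]
The closure of $\Omega$ lies in $(0,1)\times[-2,3]$, and hence in the domain of $u$. Let $z_0$ be the point with $\xi=(\frac12,2)$. The disc $\overline B_\rho(z_0)$ has radius $1/8$ in the new coordinates. It lies in $\Omega\setminus\Gamma$, and $f\geq1/2$ on it. Let $D$ be the component of $\Omega\setminus\Gamma$ which contains this disc.

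A subpath of $\Gamma$ crosses the rectangle $[0,1]\times[-1,1]$ from left to right, so it meets every path which crosses this rectangle from top to bottom. Therefore $D$ has no point with $\xi_2<-1$, and consequently $\partial D\cap\{f>0\}\subset\Gamma$. Now \eqref{disc} follows from Lemma \ref{barrier}, where $A$ is an absolute constant.

Finally, for $z\in B_{7/4}$ apply Lemma \ref{barrier} in $B_{3\rho}(z)\setminus\overline B_\rho(z)$ with $f(x)=3\rho-|x-z|$. It gives $I(m(z'),m(z))\leq C$ whenever $|z'-z|\leq\rho$. Every point of $\overline B_1$ is reached from $z_0$ in a bounded number of such steps. Together with \eqref{disc} this yields $I(m,M)\leq C$.
\end{proof}

\section{Proof of the Harnack inequality below the critical exponent}

The heart of the proof is the case of a small drift. Note that the constants in the next proposition do not depend on the bound for $u$.

\begin{proposition}\label{small}
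Let $1<q<q_*$. There are $\eps,\delta\in(0,1)$, depending only on $n,\lambda,\Lambda,q$, such that the following holds. If $u$ is a bounded nonnegative solution in $B_8$ with drift $\delta(1+t^q)$ and $u(0)\geq1$, then $u\geq\eps$ in $B_1$.
\end{proposition}

\begin{proof}
Let $\theta=(2-q)/(q-1)$, so that $\theta>\beta$. By Proposition \ref{tube} (ii) we can fix $\sigma\leq1/4$ such that
\begin{equation}\label{sigma}
A\,h(\sigma/3)\geq4,\qquad\text{where } A=\sigma^{-\theta}.
\end{equation}
The number $\eps$ will be universal, and $\delta$ will be small depending on $\eps$ and $A$. Since $q(\theta+1)=\theta+2$, Remark \ref{scaling} shows that for $z\in\overline B_5$ the function
\begin{equation}\label{zoom}
u_z(x)=u(z+\sigma x)/A
\end{equation}
is again a solution in $B_8$ with drift $\delta(1+t^q)$.

We have $\delta(1+t^q)\leq2\delta(1+t^2)$, and we remove the quadratic term by the usual exponential substitution. Let $\mu=2\delta/\lambda$ and
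\[
u_-=\frac{1-e^{-\mu u}}{\mu},\qquad u_+=\frac{e^{\mu u}-1}{\mu}.
\]
Applying the chain rule to test functions we obtain
\begin{equation}\label{expo}
\Mm(D^2u_-)\leq2\delta,\qquad \Mp(D^2u_+)\geq-2\delta e^{\mu u}.
\end{equation}
Moreover $u_-\leq u\leq u_+$. We require that $2A\mu\leq1$. Then $u_-\geq\frac12\min\{u,2A\}$, and $u_+\leq2u$ wherever $u\leq2A$.

We prove the claim for all solutions with $\sup_{B_8}u\leq A^k$, by induction on $k\geq1$. For $k=1$ only the first of the following cases occurs.

\textbf{Case 1: $u\leq2A$ in $B_2$.} By (K1) and \eqref{expo},
\[
1\leq u_+(0)\leq C\big(\|u_+\|_{L^{p_0}(B_1)}+\delta\big)\leq4C\big(\|u_-\|_{L^{p_0}(B_1)}+\delta\big)\leq C'\big(\inf_{B_1}u+\delta\big),
\]
where $C'\geq1$ is universal. We set $\eps=1/(2C')$ and require that $\delta\leq\eps$. Then $u\geq\eps$ in $B_1$.

\textbf{Case 2: $u(y)>2A$ for some $y\in B_2$.} For $\psi(t)=\delta(1+t^q)+t$ we have $I(0,A)\geq\int_0^1\frac{dt}{2\delta+t}>C_0$ if $\delta$ is small. By Lemma \ref{path} there is a path $\Gamma\subset\overline B_3(y)$ from $y$ to $\partial B_3(y)$ on which $u\geq A$. For each $z\in\Gamma$ the function \eqref{zoom} satisfies $u_z(0)\geq1$ and $u_z\leq A^{k-1}$. The induction hypothesis therefore gives
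\[
u\geq\eps A\qquad\text{on }\Gamma_\sigma .
\]
By \eqref{expo} the function $w=u_-+\frac{\delta}{n\lambda}(64-|x|^2)$ is nonnegative and superharmonic in $B_8\supset B_6(y)$, and $w\geq\eps A/2$ on $\Gamma_\sigma$. Proposition \ref{tube} (i) and \eqref{sigma} yield $w\geq2\eps$ in $B_3(y)\supset B_1$. Hence $u\geq2\eps-64\delta/(n\lambda)\geq\eps$ in $B_1$, provided that $\delta\leq n\lambda\eps/64$.

None of the conditions on $\delta$ depends on $k$, so the induction is complete.
\end{proof}

We pass to the integral estimate along a chain of balls whose radii depend on the solution, in the spirit of \cite{AJ}. Here the radii are indexed by the slope and not by the height.

\begin{proof}[Proof of Theorem \ref{main} (b), sufficiency]
We may assume that $1<q<q_*$, and in particular $q<2$. The function $\psi(t)=R\phi(t)+t=R(\phi(t)+t)+(1-R)t$ satisfies
\begin{equation}\label{growth}
\psi(st)\leq Ks^q\psi(t)\qquad\text{for }s\geq1,\ t>0.
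\end{equation}
Let $u\geq0$ be a solution in $B_2$ with drift $\psi$ and with $M>0$. By Remark \ref{scaling} we have to bound $I(m,M)$. With $\eps,\delta$ from Proposition \ref{small} put
\[
c=\min\{\delta/K,1/9\},\qquad \tau=(\eps/K)^{1/(2-q)},\qquad r(p)=\frac{cp}{\psi(p)}\leq c,\qquad H(p)=p\,r(p).
\]
By \eqref{growth} we have $H(\tau p)\leq K\tau^{2-q}H(p)=\eps H(p)$. For $y\in\overline B_1$ the function $u(y+r(p)x)/H(p)$ is a bounded solution in $B_8$ with drift $c\,\psi(pt)/\psi(p)\leq\delta(1+t^q)$. Thus Proposition \ref{small} gives
\begin{equation}\label{step}
u(y)\geq H(p)\quad\Longrightarrow\quad u\geq H(\tau p)\ \text{ on }\overline B_{r(p)}(y).
\end{equation}

Let $p_j=\tau^jM$ and $r_j=r(p_j)$. Since $\psi$ is nondecreasing,
\begin{equation}\label{sum}
I(p_j,p_{j-1})\leq\frac{p_{j-1}}{\psi(p_j)}=\frac{r_j}{c\tau}.
\end{equation}
If $\sum_jr_j\leq2$, then $I(0,M)\leq2/(c\tau)$ and we are done. Otherwise let $J$ be the least index with $r_0+\dots+r_{J-1}\geq2$. Then $r_1+\dots+r_J\leq3$, and \eqref{sum} gives $I(p_J,M)\leq3/(c\tau)$. Start from a point of $\overline B_1$ where $u=M\geq H(p_0)$, and apply \eqref{step} $J$ times along the segment to a point of $\overline B_1$ where $u=m$. This shows that $m\geq H(p_J)$. Finally, \eqref{growth} gives for every $p>0$
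\[
I(H(p),p)\leq\frac{Kp^q}{\psi(p)}\int_{H(p)}^\infty t^{-q}\,dt=\frac{K\,r(p)^{2-q}}{c(q-1)}\leq\frac{K}{c(q-1)} .
\]
Hence $I(m,M)\leq\frac3{c\tau}+\frac K{c(q-1)}$.
\end{proof}

\section{On the necessity of the growth condition}

In this section $n\geq3$ and $q=q_*$, so that $\beta(q-1)=2-q$. We first select potentials of almost extremal tubes which satisfy a gradient bound at all scales. When $q=2$ we read $|DV|^{2-q}$ as $1$.

\begin{lemma}\label{potential}
There is a universal $C_1$ such that for arbitrarily large $L$ there are a path $\Gamma\subset\overline B_1$ from $0$ to $\partial B_1$, a radius $r\leq1/8$ and a positive function $V\in C(B_2)$ with the following properties:
\begin{itemize}
\item[(i)] $V>L$ on $\overline{\Gamma_{2r}}$, and $\min_{\overline B_{1/4}}V\leq C_1$;
\item[(ii)] $V$ is of class $C^2$ and $\Mm(D^2V)=0$ in $B_2\setminus\overline{\Gamma_r}$;
\item[(iii)] $|DV|^{2-q}\leq C_1V$ in $\overline B_{3/2}\setminus\Gamma_{2r}$.
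\end{itemize}
\end{lemma}

\begin{proof}
Let $f(s)=s^{-\beta}h(s)$. There are a universal $c>0$ and arbitrarily small radii $r$ such that
\begin{equation}\label{record}
f(s)\geq cf(r)\qquad\text{for all }s\in[r,1].
\end{equation}
Indeed, if $\inf f>0$, this follows from $f(r)\leq1$. If $\inf f=0$, choose $r\in[r_0,1]$ with $f(r)\leq2\inf_{[r_0,1]}f$. Then $r\to0$ as $r_0\to0$, because $f$ is bounded away from zero on compact subsets of $(0,1]$.

Fix such an $r$, and choose $\Gamma$ and $w$ as in Definition \ref{defh} with $\inf_{B_1}w\leq2h(r)$. Use (K4) to solve $\Mm(D^2v)=0$ in the component of $B_2\setminus\overline{\Gamma_r}$ adjacent to $\partial B_2$, with $v=0$ on $\partial B_2$ and $v=1$ on the rest of the boundary. Put $v=1$ elsewhere in $B_2$. Then $0\leq v\leq1$, the function $v$ is superharmonic in $B_2$, and $v\leq w$ by comparison. Thus $V=v/h(r)$ satisfies $1\leq\inf_{B_1}V\leq2$. Property (ii) follows from (K3).

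By (K2) the function $V$ is positive, $\min_{\overline B_{1/4}}V\leq C$, and $V\geq c$ on $\overline B_{3/2}$. Applying (K2) in the balls $B_{3r}(y)$, $y\in\Gamma$, we also get $v\geq c_1$ on $\overline{\Gamma_{2r}}$, with $c_1$ universal. So (i) holds with $L=c_1/(2h(r))$, which tends to infinity as $r\to0$ by Proposition \ref{tube} (iii).

Let $x\in\overline B_{3/2}\setminus\Gamma_{2r}$ and $d=\dist(x,\Gamma)\leq3/2$. If $d\leq1/2$, apply Proposition \ref{tube} (i) with $\rho=d$ at a point of $\Gamma$ nearest to $x$. Together with \eqref{record} it gives
\[
V(x)\geq h(r/d)/h(r)\geq c\,d^{-\beta}.
\]
The bound $V(x)\geq c\,d^{-\beta}$ holds for $d>1/2$ as well, since $V\geq c$ on $\overline B_{3/2}$. By (K3) in $B_{d/4}(x)$ we conclude that at $x$
\[
|DV|^{2-q}\leq CV^{2-q}d^{-(2-q)}=CV^{2-q}(d^{-\beta})^{q-1}\leq CV. \qedhere
\]
\end{proof}

Next we construct the counterexample. Its drift vanishes for small gradients and is constant for large ones, which will allow us to place it below a rescaled copy of a general $\phi$. Let $s_0=4^{1/(q-1)}$.

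\begin{proposition}\label{example}
For every sufficiently small $\eps>0$ and every $N\geq1$ there are $S\geq s_0$ and a nonnegative $u\in C(B_2)$ such that
\begin{equation}\label{g}
0\leq\Mm(D^2u)\leq g(|Du|),\qquad\text{where } g(s)=\eps\big(\min\{s,S\}^q-s_0^q\big)_+,
\end{equation}
in the viscosity sense, $u(0)\geq N$, and $\inf_{B_1}u\leq C_2\eps$. The constant $C_2$ is universal.
\end{proposition}

\begin{proof}
Let $L,\Gamma,r,V$ be as in Lemma \ref{potential}, let $a=\eps(q-1)/(2\Lambda C_1)$ and define
\[
\Theta(t)=\int_0^t\big(a\log(L/s)\big)^{-1/(q-1)}\,ds,\qquad 0\leq t<L .
\]
Then $\Theta''(t)=\frac{a}{(q-1)t}\Theta'(t)^q$, and $\Theta(t)\to\infty$ as $t\to L$ because $q\leq2$. By Lemma \ref{potential} the function $U=\Theta(V)$ satisfies
\begin{equation}\label{Usuper}
\Mm(D^2U)\leq\Lambda\Theta''(V)|DV|^2=\frac{\Lambda a}{q-1}\,\frac{|DV|^{2-q}}{V}\,|DU|^q\leq\frac\eps2|DU|^q
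\end{equation}
in $\overline B_{3/2}\cap\{V<L\}$. We now fix $L>C_1$ so large that $\Theta(C_1)\leq\eps$. This also fixes $\Gamma$, $r$ and $V$, and there is $x_*\in\overline B_{1/4}$ with $U(x_*)\leq\eps$.

Let $B$ be the ball of radius $r/2$ centered at the endpoint of $\Gamma$ on $\partial B_1$. By (K2) there is $T\geq1$ such that every nonnegative superharmonic function in $\Gamma_r$ which is at least $T$ on $B$ is at least $N$ at the origin. The set
\[
Q=\{x\in\overline B_{3/2}:V(x)\leq\Theta^{-1}(T)\}
\]
is compact, contains $x_*$ and is disjoint from $\overline{\Gamma_{2r}}$. We put $S=s_0+\max_Q|DU|$, which determines $g$.

Choose a continuous function $0\leq b\leq1$ with $b=0$ on $\Gamma_r$ and $b=1$ outside $\Gamma_{2r}$. By (K4) there is a solution of
\[
\Mm(D^2u)=b(x)g(|Du|)\ \text{ in }B_{3/2}\setminus\overline B,\qquad u=0\ \text{ on }\partial B_{3/2},\qquad u=T\ \text{ on }\overline B .
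\]
Since $g$ vanishes near zero, the maximum principle gives $0\leq u\leq T$. Hence $u$ is superharmonic in all of $\Gamma_r$, and $u(0)\geq N$ by the choice of $T$.

Let $\eta=\eps s_0^q/(n\lambda)$, and assume that $\eps$ is so small that $3\eta\leq1$. We claim that
\[
u\leq W:=U+\eta(4-|x|^2)\qquad\text{on }Q.
\]
On $Q$ we have $|DW-DU|\leq1$, so that $|DW|\leq S$ and $|DU|^q\leq2(|DW|^q+1)$. By \eqref{Usuper},
\begin{equation}\label{strict}
\Mm(D^2W)\leq\eps(|DW|^q+1)-2\eps s_0^q<g(|DW|)\qquad\text{on }Q.
\end{equation}
Suppose that $u-W$ has a positive maximum over $Q$ at a point $x$. Then $0<U(x)<u(x)\leq T$. Hence $|x|<3/2$ and $x$ is an interior point of $Q$. Since $b(x)=1$, the equation gives $\Mm(D^2W(x))\geq g(|DW(x)|)$, contrary to \eqref{strict}. This proves the claim, and therefore $u(x_*)\leq\eps+4\eta$.

The ball $B_{1/2}$ does not meet $\overline B$, so the function $4u(x/4)$ has all the required properties.
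\end{proof}

The last ingredient is an elementary form of the existence of P\'olya peaks, compare \cite[Section 2.5]{BGT}.

\begin{lemma}\label{peak}
Assume that {\rm (G$_p$)} fails for every $p<q$, and let $\psi(t)=\phi(t)+t$. Then for every $S>1$ there is $t_0>0$ such that
\[
\psi(st_0)\geq\tfrac12s^q\psi(t_0)\qquad\text{for all }1\leq s\leq S.
\]
\end{lemma}

\begin{proof}
Otherwise for every $t>0$ there is $s=s(t)\in[1,S]$ with $\psi(st)<\frac12s^q\psi(t)$. Since $\psi$ is nondecreasing, $s^q>2$. Choose $p\in(1,q)$ with $S^{q-p}\leq2$. Then $\psi(st)\leq s^p\psi(t)$ for $s=s(t)$. Given $t>0$, let $t_1=t$ and $t_{j+1}=s(t_j)t_j$. Then $t_j\to\infty$ and $\psi(t_j)\leq(t_j/t)^p\psi(t)$. For every $\sigma\geq1$ some $t_j$ lies in $[\sigma t,S\sigma t]$, and hence $\psi(\sigma t)\leq S^p\sigma^p\psi(t)$. This is (G$_p$), a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (b), necessity]
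Assume that (G$_p$) fails for every $p<q=q_*$. For small $\eps$ and $N=1$ take $u$ and $S$ from Proposition \ref{example}, and then $t_0$ from Lemma \ref{peak}. Put $R=4\eps t_0/\psi(t_0)\leq4\eps\leq1$. For $s_0\leq s\leq S$ we have
\[
\phi(st_0)=\psi(st_0)-st_0\geq\big(\tfrac12s^q-s\big)\psi(t_0)\geq\tfrac14s^q\psi(t_0),
\]
and so $t_0g(s)\leq R\phi(st_0)$. This inequality extends to all $s\geq0$, because $g$ vanishes on $[0,s_0]$ and is constant on $[S,\infty)$. Hence $t_0u$ is a nonnegative solution in $B_2$ with drift $R\phi$, for which $m\leq C_2\eps t_0$ and $M\geq t_0$. Since $R\phi(t)\leq4\eps t_0$ for $t\leq t_0$, we obtain
\[
\int_m^M\frac{dt}{R\phi(t)+t}\geq\int_{C_2\eps t_0}^{t_0}\frac{dt}{4\eps t_0+t}\geq\log\frac1{(C_2+4)\eps}.
\]
Letting $\eps\to0$ we see that \eqref{unit} does not hold with any constant $C$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
Here $q\geq1$ is again arbitrary. The drift $t^q$ satisfies (G$_q$) with $K=1$. If $q<q_*$, Theorem \ref{main} gives $\int_m^M\frac{dt}{t^q+t}\leq C$. As $t^q\leq t$ on $[0,1]$, this implies $\min\{M,1\}\leq e^{2C}m$, and the first claim follows. If $q\geq q_*$, the function $g$ in \eqref{g} satisfies $g(s)\leq s^q$, and the second claim follows from Proposition \ref{example}.
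\end{proof}

\appendix

\section{Proof of the strict inequality in Theorem \ref{value}}

Let $n\geq3$, and normalize $\lambda=1$, $\Lambda=\kappa>1$. We have to show that $\beta>\alpha:=(n-2)\kappa-1$. Note that $\alpha>0$. The Hessian of the potential of a line has a zero eigenvalue, and $\Mm$ is not differentiable at such a matrix. Because of this, bending the line with amplitude $\eps$ gains a factor $1+c\eps$, and we will repeat the gain at every scale.

We write $x=(z,x')\in\R\times\R^{n-1}$ and $x'=(x_2,y)\in\R\times\R^{n-2}$, and put
\[
\rho=|x'|,\qquad\omega=x_2/\rho,\qquad\zeta=z+ix_2,\qquad N_a=\{\rho<a\}.
\]
Let $Z=\{1<\rho<2,\ \omega\sin z>1/2\}$, and define on $\{\rho>0\}$ the operators
\[
Lf=f_{zz}+f_{\rho\rho}+\kappa(\Delta_{x'}f-f_{\rho\rho}),\qquad L_*f=Lf+(\kappa-1)\chi_Zf_{zz}.
\]
Their coefficient matrices lie between $I$ and $\kappa I$, so $\Mm(D^2f)\leq L_*f$. Moreover
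\begin{equation}\label{radial}
L\rho^p=L_*\rho^p=p(p+\alpha)\rho^{p-2}.
\end{equation}

\begin{lemma}\label{bend}
There are $t>0$ and a function $f\in C^2(\{\rho>0\})$, $2\pi$-periodic in $z$, such that $L_*f\leq0$ and, uniformly in the other variables,
\[
\rho^\alpha f=\alpha\rho^{-1}\omega\sin z+O(\rho)\quad\text{as }\rho\to0,\qquad\rho^\alpha f\to-t\quad\text{as }\rho\to\infty.
\]
\end{lemma}

\begin{proof}
Let $k(\rho)=c\rho^\mu K_\mu(\rho)$, where $K_\mu$ is the modified Bessel function of order $\mu=1+\alpha/2>1$ and $c$ is chosen so that $k(0)=1$. Then $k$ is positive, decays exponentially, $k=1+O(\rho^2)$ near zero, and $k''-(\alpha+1)k'/\rho=k$. For a function $\vphi(\rho)$ we have
\[
L(\vphi\,\omega\sin z)=\Big(\vphi''+\frac{\alpha+1}\rho\vphi'-\frac{\alpha+1}{\rho^2}\vphi-\vphi\Big)\omega\sin z .
\]
Hence $f_1=\alpha\rho^{-\alpha-1}k(\rho)\,\omega\sin z$ satisfies $Lf_1=0$, and $L_*f_1=-(\kappa-1)f_1\leq-c'<0$ on $Z$. It now suffices to find a periodic $C^2$ function $G_*$ which vanishes for small $\rho$, equals $\rho^{-\alpha}$ for large $\rho$, and satisfies $LG_*\geq0$ outside $Z$. Indeed, $f=f_1-tG_*$ then has the required properties for small $t$.

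We work on the connected manifold $X$ obtained from $\{\rho>0\}$ by taking $z$ modulo $2\pi$. Let $\mathcal C$ be the convex cone of all $G\in C_c^2(X)$ with $LG\geq0$ outside $Z$, and let $Y$ be the set of points at which $LG>0$ for some $G\in\mathcal C$. Then $Y$ is open and contains $Z$. By taking finite sums, for each compact $E\subset Y$ we find $G_E\in\mathcal C$ with $LG_E\geq1$ on $E\setminus Z$.

Suppose that $\bar x\in\overline Y\setminus Y$. Choose a small ball $B_a(x_0)\Subset X$ which contains $\bar x$ and has its center in $Y$, and a concentric closed ball $E\subset Y$. For large $l$ the function $G=(a^2-|x-x_0|^2)_+^l$ satisfies $LG>0$ in $B_a(x_0)\setminus E$. Adding a large multiple of $G_E$ gives an element of $\mathcal C$ which shows that $\bar x\in Y$, a contradiction. Thus $Y=X$. To obtain $G_*$, take a smooth function of $\rho$ which vanishes for $\rho\leq1$ and equals $\rho^{-\alpha}$ for $\rho\geq2$, and add a large multiple of $G_E$ with $E=\{1\leq\rho\leq2\}$.
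\end{proof}

\begin{proof}[Proof that $\beta>\alpha$]
Fix $0<\nu<\min\{\alpha,1\}$. We choose first $s>0$ small, put $\tau=s^2$, and then choose $\eps>0$ small depending on $s$. By $o(1)$ we denote quantities which become uniformly as small as we wish under this choice. The constants $C$ do not depend on $s$, $\eps$ or the indices $j,J$ below. Define
\[
W=\rho^{-\alpha}+\eps f+\eps(\tau\rho)^\nu\rho^{-\alpha}\qquad\text{in }\Sigma=\{s/2<\rho<3/s\}.
\]
For fixed $s$ we have $W\to\rho^{-\alpha}$ in $C^2(\overline\Sigma)$ as $\eps\to0$. So we may assume that $W>0$ and $\rho|D^2W|+|DW|\leq C\rho^{-\alpha-1}$ in $\Sigma$.

\textbf{Step 1: Changes of variables.} On the strip $|\im\zeta|<1/\tau$ let
\[
P(\zeta)=\tau\zeta+i\eps\sin(\tau\zeta).
\]
There $\re P'>0$, $|P'|\leq1/2$, $|P''/P'|\leq C\eps\tau$ and $|\im P|<2$. Thus $P$ maps the strip injectively into itself. Let $P_j$ be its $j$-th iterate and put
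\[
\Phi_j(\zeta,y)=\big(P_j(\zeta),|P_j'(\zeta)|\,y\big).
\]
These maps are diffeomorphisms onto their images, they fix the origin, and $\Phi_{j+1}=\Phi_j\circ\Phi_1$. They are proper on $\overline N_{3/s}$, since $\re P=\tau z+O(\eps)$. From $P_j''/P_j'=\sum_{l<j}(P''/P')(P_l)\,P_l'$ we get $|P_j''/P_j'|\leq C\eps\tau$ on the strip. By the Cauchy estimate $|(P_j''/P_j')'|\leq C\eps\tau^2$ for $|\im\zeta|\leq3/s$. Hence at each point of $N_{3/s}$ there is an orthogonal matrix $O$ such that
\begin{equation}\label{chart}
\big|D\Phi_j-|P_j'|O\big|\leq C\eps\tau\rho|P_j'|,\qquad|D^2\Phi_j|\leq C\eps\tau|P_j'|.
\end{equation}
Let $v=W\circ\Phi_j^{-1}$. By the chain rule and \eqref{chart}, the matrix $|P_j'|^2O^T(D^2v\circ\Phi_j)O$ differs from $D^2W$ by at most $C\eps\tau(\rho|D^2W|+|DW|)$. Using \eqref{radial} and $L_*f\leq0$ we obtain in $\Sigma$
\[
|P_j'|^2\Mm(D^2v)\circ\Phi_j\leq L_*W+C\eps\tau\rho^{-\alpha-1}\leq\eps\rho^{-\alpha-2}\big(C\tau\rho-\nu(\alpha-\nu)(\tau\rho)^\nu\big)\leq0,
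\]
because $\tau\rho\leq3s$ is small. So $W\circ\Phi_j^{-1}$ is superharmonic in $\Phi_j(\Sigma)$ for every $j\geq0$.

\textbf{Step 2: Comparison of consecutive scales.} For $x\in\overline N_{2/s}$ the first coordinate of $\Phi_1(x)$ is $\tau z+O(\eps)$, and the remaining ones are
\begin{equation}\label{shift}
\Phi_1(x)'=\tau x'+\big(\eps\sin(\tau z),0\big)+O(\eps s^2+\eps^2).
\end{equation}
Let $1/s\leq\rho\leq2/s$, so that $s\leq\tau\rho\leq2s$, and expand $W(\Phi_1(x))$ to first order in $\eps$. The shift in \eqref{shift} contributes $-\eps\alpha(\tau\rho)^{-\alpha-1}\omega\sin(\tau z)$, which cancels the leading term of $\eps f(\tau x)$. Lemma \ref{bend} therefore gives
\[
W(\Phi_1(x))=(\tau\rho)^{-\alpha}\big(1+\eps\,o(1)\big),\qquad W(x)=\rho^{-\alpha}\big(1-t\eps+\eps\,o(1)\big).
\]
With $A=\tau^{-\alpha}(1+t\eps/2)$ it follows that $W\circ\Phi_1-AW=\eps(\tau\rho)^{-\alpha}(t/2+o(1))$ in this region. Since $\alpha>0$, there is a constant $b>0$ such that
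\begin{equation}\label{order}
W\circ\Phi_1>AW+b\ \text{ on }\partial N_{1/s},\qquad W\circ\Phi_1<AW+b\ \text{ on }\partial N_{2/s}.
\end{equation}

\textbf{Step 3: Gluing.} By \eqref{shift} we have $\Phi_1(\overline N_{2/s})\subset N_{3s}$. Also $\overline N_{s/2}\subset\Phi_1(N_{1/s})$, since $\overline N_{s/2}$ is connected, contains the origin and misses $\Phi_1(\partial N_{1/s})$. Thus the open tubes $D_j=\Phi_j(N_{1/s})$ and $E_j=\Phi_j(N_{2/s})$ satisfy $\overline D_{j+1}\subset E_{j+1}$ and $\overline E_{j+1}\subset D_j$, and the function
\[
w_j=A^j\,W\circ\Phi_j^{-1}+b\sum_{0\leq l<j}A^l
\]
is positive and superharmonic in a neighborhood of $\overline E_j\setminus D_{j+1}$. Fix $J\geq1$. For $0\leq j<J$ put
\[
w=w_j\ \text{ in }D_j\setminus E_{j+1},\qquad w=\min\{w_j,w_{j+1}\}\ \text{ in }E_{j+1}\setminus D_{j+1}.
\]
In $D_J$ define $w$ by the formula for $w_J$, with $W$ replaced by $\min\{W,1\}$ and the latter extended by $1$ to $\overline N_{s/2}$. Note that in $\Sigma$ we have $W>1$ for $\rho\leq1/2$ and $W<1$ for $\rho\geq2$. By \eqref{order}, $w=w_j$ near $\partial E_{j+1}$ and $w=w_{j+1}$ near $\partial D_{j+1}$. Hence $w$ is positive and superharmonic in $D_0\supset B_2$. Moreover $w\geq A^J$ on $\Phi_J(N_{1/2})$, while $w=W\leq C$ at the points of $B_1$ with $\rho=1/2$.

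\textbf{Step 4: Conclusion.} For $|\im\zeta|\leq2$ we have $|P'|\geq\re P'\geq\vartheta:=\tau(1-3\eps\tau)$, and so $|P_J'|\geq\vartheta^J$. By \eqref{chart} the map $\Phi_J$ multiplies lengths in $N_{1/2}$ by at least $\vartheta^J/2$. Therefore $\Phi_J(N_{1/2})$ contains the $\vartheta^J/4$-neighborhood of the curve $\Phi_J(\{\rho=0\})$, which is unbounded and passes through the origin. Using $A^{-J}w$ in Definition \ref{defh} we get
\[
h(\vartheta^J/4)\leq CA^{-J}\qquad\text{for all }J\geq1.
\]
Now $A\vartheta^\alpha=(1+t\eps/2)(1-3\eps\tau)^\alpha>1$, so $A=\vartheta^{-\alpha'}$ for some $\alpha'>\alpha$. Since $h$ is nondecreasing, $r^{-\alpha'}h(r)$ is bounded. Proposition \ref{tube} (ii) gives $\beta\geq\alpha'>\alpha$.
\end{proof}

\end{document}
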